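\documentclass[10pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[skip=0.45\baselineskip plus 2pt,indent=0pt]{parskip}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\title{\Large\bf Forcing generalized quasirandomness via local symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graphon with $q$ steps is forced by the densities of finitely many graphs. We determine, up to a constant factor, how large these graphs must be when the number of distinct edge densities and the number of repeated part sizes are bounded. The answer is $\Theta(q\log^2q/\log\log q)$ vertices. For arbitrary edge densities we obtain a nearly linear bound, provided that few parameter values are repeated. The upper bounds rest on a local-to-global theorem for automorphism groups with a large alternating quotient. The same theorem shows that a graph whose automorphism group maps onto $A_m$ has at least $2^{(m-8)/4}$ vertices, which answers a question of Babai. The order needed to force an unrestricted step graphon remains open.
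\end{abstract}

\section{Introduction}

Chung, Graham, and Wilson~\cite{CGW} proved that the densities of the edge and the four-cycle single out the constant graphons. Li and Liu~\cite{LiLiu} recently showed that constant edge-rooted densities of any fixed graph do the same, as long as the density is positive. After the constants, the basic objects of the theory are the step graphons. They are the limits of the generalized quasirandom graphs of Lov\'asz and S\'os~\cite{LovaszSos}, and they are the stochastic block models of statistics. This paper concerns the size of the graphs that are needed to force them.

A \emph{graphon} is a symmetric measurable function $W\colon[0,1]^2\to[0,1]$, and the \emph{density} of a graph $F$ in $W$ is
\[
  t(F,W)\coloneqq\int_{[0,1]^{V(F)}}\prod_{ij\in E(F)}W(x_i,x_j)\prod_{i\in V(F)}dx_i.
\]
Two graphons are \emph{weakly isomorphic} if all their densities agree. We call $W$ a \emph{$q$-step graphon} if, outside a null set, its rows $W(\cdot,y)\in L^2([0,1])$ take exactly $q$ values, each on a set of positive measure. Such a graphon is described by a pair $(A,w)$. Here $w_1,\ldots,w_q$ are the \emph{part sizes}, and $A$ is the symmetric matrix of \emph{edge densities}, whose rows are distinct. A graphon $U$ is \emph{forced by graphs of order $k$} if every graphon with the same density of each graph on at most $k$ vertices is weakly isomorphic to $U$.

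Lov\'asz and S\'os~\cite{LovaszSos} proved that order $(10q)^q+q$ forces every $q$-step graphon. Lov\'asz~\cite[Theorem~5.33]{LovaszBook} reduced this to $4(2q+3)^8$, and Grzesik, Kr\'al', and Pikhurko~\cite{GKP} reduced it to $4q^2-q$. The last paper also gives a linear lower bound and asks whether $o(q^2)$ is enough. When the parts have distinct degrees, a linear bound was obtained by Spencer~\cite{Spencer} and improved to $2q+1$ in~\cite{GKP}.

Our first result gives the exact order of growth for a class in which the degrees, and the symmetries of the matrix, are unrestricted. A value is \emph{repeated} in a list if it occurs there more than once. Logarithms are to base two, and
\[
  \Lambda(q)\coloneqq\frac{\log^2q}{\log\log q}.
\]

\begin{theorem}\label{thm:sharp}
There are absolute constants $c,C>0$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $q\ge16$ and $r\ge1$. A $q$-step graphon with at most $r$ distinct edge densities and at most $r$ repeated part sizes is forced by graphs of order $Cq(\Lambda(q)+r\log q)$.
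\item For every sufficiently large $q$, there is a $q$-step graphon with at most ten distinct edge densities and one repeated part size that is not forced by graphs of order $cq\Lambda(q)$.
\end{enumerate}
In particular, for each fixed $r\ge10$, the least order that forces all graphons in \textup{(i)} is $\Theta(q\log^2q/\log\log q)$.
\end{theorem}

Part~(i) covers, for example, every $\{0,1\}$-valued step graphon whose part sizes are distinct apart from one common value. Part~(ii) is also a lower bound for the unrestricted problem. At the cost of one logarithm, we can allow any number of distinct edge densities.

\begin{theorem}\label{thm:general}
Let $U=(A,w)$ be a $q$-step graphon with $q\ge16$. Suppose that at most $r$ values are repeated in the list formed by the numbers $w_i$ and the numbers $A_{ij}$ with $i\le j$. Then $U$ is forced by graphs of order $O\bigl(q\log q\,(\Lambda(q)+r)\bigr)$.
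\end{theorem}

We do not settle the unrestricted problem. When many different values are repeated, these theorems do not improve the bound of~\cite{GKP}.

Both directions of Theorem~\ref{thm:sharp} are governed by alternating groups. Densities are polynomials in the part sizes, and they are invariant under $\Aut(A)$. If this group permutes $m$ blocks of parts by even permutations only, then detecting an odd permutation of the blocks may require a Vandermonde polynomial, whose degree is quadratic in $m$. We therefore need to know how large $m$ can be.

Liebeck~\cite{Liebeck83} showed that a graph whose automorphism group is isomorphic to $A_m$ has exponentially many vertices. Babai raised the question of whether this remains true when $A_m$ is only a quotient; see~\cite[Section~4]{BabaiHandbook} and~\cite{GuralnickLiebeck}. Guralnick and Liebeck~\cite{GuralnickLiebeck} constructed nonsplit extensions by $A_m$ with faithful actions of quadratic degree, so a bound on the degree alone does not reduce the question to the split case. We answer it as follows.

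\begin{theorem}\label{thm:alternating}
Let $G$ be the automorphism group of a graph, or of an edge-coloured directed graph, on $n$ vertices. If $A_m$ is a quotient of $G$, then $n\ge2^{(m-8)/4}$.
\end{theorem}

We now outline the proofs. A rooted determinant tests whether $q$ vertices lie in different parts, and it needs only $O(q)$ further vertices. This turns small graphs into polynomials in $(A,w)$ that are averaged over all relabellings. The idea of forcing several copies of every part and then evaluating polynomials on the edges between them is due to Grzesik, Kr\'al', and Pikhurko~\cite{GKP}. The determinant makes the copies cheaper.

We then shrink the group of admissible relabellings by fixing one value at a time, following the orbit-by-orbit recursion of Luks~\cite{Luks}. This is efficient unless the group has a large alternating or symmetric quotient. For that case we prove that an obstruction to isomorphism always involves only $O(\log q)$ of the points on which the quotient acts. The proof uses Babai's Unaffected Stabilizer Theorem~\cite{BabaiGI}. Its induction was suggested by the regularity theorem of Church and Ellenberg for FI-modules~\cite{ChurchEllenberg}, although we do not use that theorem.

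The middle step is a degree bound for separating invariants of permutation groups. In that setting the classical general bound, due to G\"obel~\cite{Goebel}, is quadratic in the number of variables. Hordan, Derksen, Petrache, and Dym~\cite{HDPD} recently studied the separating degree for weighted graphs.

Section~\ref{sec:tools} contains the two reductions. Section~\ref{sec:local} proves the local-to-global theorem and Theorem~\ref{thm:alternating}. The upper bounds are proved in Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}. The cited results of Babai~\cite{BabaiGI} and Liebeck~\cite{Liebeck84} depend on the classification of finite simple groups. Graphs whose densities we take are always simple.

\section{Determinant and pinning reductions}\label{sec:tools}

\subsection{Rooted determinants}

For a graphon $W$, an integer $p\ge2$, and $y,z\in[0,1]^p$, put
\begin{equation}\label{eq:K}
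  K_p(y,z)\coloneqq\int_{[0,1]^{p-1}}
  \det\Biggl[\prod_{i=1}^{p-1}\bigl(1+W(x_i,y_a)W(x_i,z_b)\bigr)\Biggr]_{a,b\in[p]}dx.
\end{equation}
Each term of the determinant uses each $y_a$ and each $z_b$ in exactly one entry. Thus $K_p$ is a fixed linear combination of rooted densities of simple graphs. These graphs have $2p$ pairwise nonadjacent roots and $p-1$ other vertices.

For a $q$-step graphon, call a $q$-tuple a \emph{transversal} if it meets every part. The rank argument in the next proof is known from the study of Hadamard extensions~\cite{ChenMoitra,GordonSchulman}.

\begin{lemma}\label{lem:det}
We have $\iint K_p^2=0$ if and only if $W$ is a step graphon with fewer than $p$ steps. If $W$ has exactly $q$ steps, then there is $\theta>0$ such that $K_q(y,z)^2=\theta$ when $y$ and $z$ are both transversals, and $K_q(y,z)=0$ otherwise.
\end{lemma}

\begin{proof}
Let $M(x,y)$ be the matrix with rows indexed by $I\subseteq[p-1]$, columns indexed by $a\in[p]$, and entries $\prod_{i\in I}W(x_i,y_a)$. Let $\omega_y(x)$ be the vector of its $p\times p$ minors. The matrix in \eqref{eq:K} is $M(x,y)^{\mathsf T}M(x,z)$, so the Cauchy--Binet formula gives $K_p(y,z)=\langle\omega_y,\omega_z\rangle_{L^2}$.

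We claim that $\omega_y\ne0$ exactly when the functions $W(\cdot,y_a)$ are distinct in $L^2$. If two of them agree, then two columns agree and $\omega_y=0$. Suppose that they are distinct, and put $g_x\coloneqq(W(x,y_a))_{a\in[p]}$. Let $E_i\subseteq\R^p$ be the span of the rows indexed by subsets of $[i]$. Then $E_0$ consists of the constant vectors and $E_i=E_{i-1}+g_{x_i}E_{i-1}$, with coordinatewise multiplication.

If $E$ is a proper subspace containing the constants, then $\{g\colon gE\subseteq E\}$ is a unital subalgebra contained in $E$. It therefore fails to separate some two coordinates. Hence $g_xE\not\subseteq E$ for a set of $x$ of positive measure. By Fubini's theorem, $\dim E_{p-1}=p$ with positive probability, which proves the claim.

The integral $\iint K_p^2$ is the squared Hilbert--Schmidt norm of the positive semidefinite operator $\int\omega_y\otimes\omega_y\,dy$. It vanishes exactly when $\omega_y=0$ almost everywhere. By the claim, this happens exactly when the law of a random row of $W$ is supported on fewer than $p$ points.

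Finally, $\omega_y$ is alternating in $y$ and depends only on the parts that contain the $y_a$. If $W$ has $q$ steps and $p=q$, it is therefore the same nonzero vector, up to sign, for all transversals.
\end{proof}

For $\sigma\in S_q$, write $A^\sigma_{ij}\coloneqq A_{\sigma(i)\sigma(j)}$ and $w^\sigma_i\coloneqq w_{\sigma(i)}$. We regard the $A_{ij}$ with $i\le j$ and the $w_i$ as variables.

\begin{proposition}\label{prop:reduction}
Let $U=(A,w)$ be a $q$-step graphon with $q\ge2$, let $b\ge3$ be an integer, and put $N\coloneqq4bq(\log q+4)$. Suppose that $t(F,W)=t(F,U)$ whenever $|V(F)|\le N$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The graphon $W$ is a $q$-step graphon $(A',w')$, and
\[
  \sum_{\sigma\in S_q}Q(A^\sigma,w^\sigma)=\sum_{\sigma\in S_q}Q(A'^\sigma,w'^\sigma)
\]
for every polynomial $Q$ of degree at most $b$ in each variable.
\item Suppose also that $A$ has at most $b$ distinct entries and that the densities agree whenever $|V(F)|\le N+D$. Then the parts of $W$ can be labelled so that $A'=A$ and
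\[
  \sum_{\sigma\in\Aut(A)}Q(w^\sigma)=\sum_{\sigma\in\Aut(A)}Q(w'^\sigma)
\]
for every polynomial $Q$ of total degree at most $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
The integral $\iint K_p^2$ involves graphs on $4p-2$ vertices. Lemma~\ref{lem:det}, with $p=q$ and $p=q+1$, shows that $W$ has exactly $q$ steps.

Choose integers $n_1,\ldots,n_q\in[b,2b]$, and take roots $y_{i,\ell}$ for $i\in[q]$ and $\ell\in[n_i]$. Let $\mathcal I$ consist of $\emptyset$, $[q]$, and the $\lceil\log q\rceil$ sets on which a given binary digit of $i-1$ equals one. For $2\le\ell\le2b$ and $I\in\mathcal I$, let $y^{\ell,I}$ be the $q$-tuple whose $i$th entry is $y_{i,\ell}$ if $i\in I$ and $\ell\le n_i$, and is $y_{i,1}$ otherwise. Put
\[
  T(y)\coloneqq\int_{[0,1]^q}\prod_{\ell=2}^{2b}\prod_{I\in\mathcal I}K_q(y^{\ell,I},z)^2\,dz.
\]
Each factor $K_q$ has its own unrooted vertices. Hence $T$ is a linear combination of rooted densities of simple graphs on at most $N$ vertices, with no edges between the roots.

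Call $y$ \emph{aligned with} $\sigma\in S_q$ if every $y_{i,\ell}$ lies in part $\sigma(i)$. In that case all $y^{\ell,I}$ are transversals. Conversely, suppose that they are all transversals. The choice $I=\emptyset$ gives a permutation $\sigma$ with $y_{i,1}$ in part $\sigma(i)$. The choice $I=[q]$ shows that $y_{i,\ell}$ lies in part $\sigma(\tau(i))$ for some permutation $\tau$ of $\{i\colon n_i\ge\ell\}$. The other choices show that $\tau$ preserves all binary digits, so $\tau$ is the identity.

Thus, in $U$, the function $T$ equals a constant $c_U>0$ on aligned tuples and vanishes elsewhere. The constant does not depend on the $n_i$. The same holds in $W$ with a constant $c_W$.

For $i\le j$, add $a_{ij}\le b\le\binom b2$ distinct edges between roots of the forms $y_{i,\ell}$ and $y_{j,\ell'}$. The graphs remain simple. Integration over the roots gives
\[
  c_U\Bigl(\prod_iw_i\Bigr)^b\sum_{\sigma\in S_q}\prod_i(w_i^\sigma)^{n_i-b}\prod_{i\le j}(A^\sigma_{ij})^{a_{ij}}.
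\]
The case $n_i=b$, $a_{ij}=0$ shows that the factor before the sum is the same for $U$ and $W$. This proves~(i).

For~(ii), let $\mathcal C$ be the set of entries of $A$. Applying~(i) to $\prod_{i\le j}(t-Z_{ij})$, for all real $t$, shows that the entries of $A'$ also lie in $\mathcal C$. On symmetric matrices $Z$ with entries in $\mathcal C$, the polynomial
\[
  R(Z)\coloneqq\prod_{i\le j}\ \prod_{c\in\mathcal C\setminus\{A_{ij}\}}(Z_{ij}-c)
\]
is nonzero only at $Z=A$. By~(i), some $A'^\sigma$ equals $A$, so we may assume that $A'=A$.

Take $n_i=b$ for all $i$, and realize $R$ on the edges between roots. Only tuples aligned with an element $\sigma\in\Aut(A)$ now contribute. For $j\in[q]$, add a new vertex $u$ with the factor
\[
  \prod_{i\in[q]}\ \prod_{c\in\mathcal C\setminus\{A_{ij}\}}\bigl(W(y_{i,\ell(c)},u)-c\bigr),
\]
where $\ell\colon\mathcal C\to[b]$ is injective. The rows of $A$ are distinct. Hence this factor vanishes unless $u$ lies in part $\sigma(j)$, and there it equals a nonzero constant that depends only on $A$ and $j$. Integrating over $u$ contributes this constant times the size of part $\sigma(j)$. With at most $D$ such vertices we obtain every monomial of degree at most $D$.
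\end{proof}

\subsection{Pinning level sets}

Let a finite group $G$ act on a finite set $\Omega$, and hence on $\R^\Omega$ by $(gx)_{g\omega}=x_\omega$. A \emph{budget} is a $G$-invariant function $\beta\colon\Omega\to\mathbb Z_{\ge0}$. We write $x\sim_{G,\beta}y$ if
\[
  \sum_{g\in G}Q(gx)=\sum_{g\in G}Q(gy)
\]
for every polynomial $Q$ of degree at most $\beta(\omega)$ in each variable $\omega$. This relation is preserved when $y$ is replaced by a $G$-translate, and when $\Omega$ is replaced by an invariant subset.

\begin{lemma}\label{lem:pin}
Suppose that $x\sim_{G,\beta}y$ and that $\beta\ge1$ on an invariant set $O\subseteq\Omega$. Then $x$ and $y$ have the same multiset of values on $O$.

Moreover, let $c\in\R$, let $S\coloneqq\{\omega\in O\colon x_\omega=c\}$, and let $H$ be the setwise stabilizer of $S$ in $G$. Then there is $h\in G$ such that $\{\omega\in O\colon(hy)_\omega=c\}=S$ and $x\sim_{H,\beta-\mathbf 1_O}hy$.
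\end{lemma}

\begin{proof}
The first assertion follows from the invariant polynomials $\prod_{\omega\in O}(t-z_\omega)$. Put $P(z)\coloneqq\prod_{\omega\in O\setminus S}(z_\omega-c)$, and let $z$ have the same multiset of values on $O$ as $x$. Then $P(z)\ne0$ exactly when the value $c$ occupies the set $S$, and in that case $P(z)=P(x)$.

Hence $\sum_gP(gy)=\sum_gP(gx)=|H|P(x)\ne0$. Choose $h$ with $P(hy)\ne0$. The elements $g$ with $P(gy)\ne0$ form the coset $Hh$. Now apply the hypothesis to $PQ$, where $Q$ respects the budget $\beta-\mathbf 1_O$, and divide by $P(x)$.
\end{proof}

We refer to an application of this lemma as \emph{pinning} the value $c$ on $O$. It uses no budget outside $O$.

\section{Alternating quotients and local rigidity}\label{sec:local}

Call $G\le\Sym(V)$ \emph{closed} if it is the group of all permutations that preserve some colouring $c$ of $V\times V$. If $G$ is closed, then so is the subgroup that preserves an additional subset or binary relation. A homomorphism $\varphi\colon G\to\Sym(M)$ is \emph{giant} if its image contains $\Alt(M)$.

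Throughout this section, $G\le\Sym(V)$, the homomorphism $\varphi\colon G\to\Sym(M)$ is giant, and
\begin{equation}\label{eq:large}
  n\coloneqq|V|,\qquad k\coloneqq\lfloor\log n\rfloor,\qquad m\coloneqq|M|\ge4k+9.
\end{equation}

\subsection{Supports and local lifts}

We use two known results.

\begin{enumerate}[label=\textup{(\alph*)}]
\item \cite[Theorem~5.2A]{DixonMortimer}. Let $m\ge9$ and $1\le p\le m/2$, and let $H\le\Alt(M)$ have index less than $\binom mp$. Then either $H$ has index $\frac12\binom m{m/2}$, or there is $\Delta\subseteq M$ with $|\Delta|<p$ such that $H$ preserves $\Delta$ and contains $\Alt(M\setminus\Delta)$.
\item The Unaffected Stabilizer Theorem~\cite{BabaiGI}. Let $K$ be a permutation group of degree $n$, and let $\varphi\colon K\to\Sym(S)$ be giant, where $|S|>\max\{8,2+\log n\}$. Call a point \emph{unaffected} if $\varphi$ is giant on its stabilizer. Then $\varphi$ is giant on the pointwise stabilizer of all unaffected points. In particular, some point is affected.
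\end{enumerate}

For $v\in V$, the group $\varphi(G_v)\cap\Alt(M)$ has index at most $n<2^{k+1}$ in $\Alt(M)$. Both $\binom m{k+1}$ and $\frac12\binom m{m/2}$ are at least $2^{k+1}$. By~(a), this group preserves a set $s(v)$ with $|s(v)|\le k$ and contains $\Alt(M\setminus s(v))$. We call $s(v)$ the \emph{support} of $v$. Its complement is the only orbit with more than $k$ points, so $s(v)$ is unique and
\[
  s(gv)=\varphi(g)s(v)\qquad\text{for all }g\in G.
\]
For $T\subseteq M$, put $V_T\coloneqq\{v\in V\colon s(v)\subseteq T\}$.

\begin{lemma}\label{lem:lift}
Let $T\subseteq M$ with $|T|\le m-5$, and let $a,a'\in M\setminus T$. There is $u\in G$ that fixes $V_T$ pointwise, such that $\varphi(u)$ fixes $T$ pointwise and maps $a'$ to $a$.
\end{lemma}

\begin{proof}
Choose a five-element set $C\subseteq M\setminus T$ containing $a$ and $a'$, and put $K\coloneqq\varphi^{-1}(\Alt(C))$. For each $S\supseteq C$ of size $k+9$, let $X_S$ be the set of points whose supports avoid $S$. These points are unaffected for the homomorphism $\varphi^{-1}(\Alt(S))\to\Alt(S)$. By~(b), the pointwise stabilizer $K_S$ of $X_S$ in $K$ maps onto $\Alt(C)$. It is normal in $K$ because $X_S$ is $K$-invariant.

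If two normal subgroups of $K$ map onto the perfect group $\Alt(C)$, then so does their commutator, and hence so does their intersection. Therefore $\bigcap_SK_S$ maps onto $\Alt(C)$. Since $m\ge2k+9$, every point of $V_T$ lies in some $X_S$. We take $u$ in this intersection.
\end{proof}

\subsection{From local to global isomorphisms}

The next theorem is our main tool. The map $\psi$ in it is arbitrary. Only its domain must be invariant.

\begin{theorem}\label{thm:helly}
Assume \eqref{eq:large}, and suppose that $G$ is closed. Let $\Omega\subseteq V$ be $G$-invariant, let $\psi\colon\Omega\to V$, and let $\sigma\in\Sym(M)$. Suppose that for every $T\subseteq M$ with $|T|\le4k+2$ there is $g\in G$ such that
\begin{equation}\label{eq:local}
  \varphi(g)=\sigma\text{ on }T
  \qquad\text{and}\qquad
  g=\psi\text{ on }\Omega\cap V_T.
\end{equation}
Then there is $g\in G$ with $\varphi(g)=\sigma$ and $g=\psi$ on $\Omega$.
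\end{theorem}

\begin{proof}
Let $c$ be a colouring that defines $G$. A \emph{solution on $T$} is a bijection $f\colon V_T\to V_{\sigma T}$ that preserves $c$, satisfies $s(fv)=\sigma s(v)$ for all $v\in V_T$, and agrees with $\psi$ on $\Omega\cap V_T$. A solution on $T$ restricts to a solution on each subset of $T$. By \eqref{eq:local}, every set of size at most $4k+2$ has a solution. We will construct a solution on $M$.

For $I\subseteq M$, put $Y_I\coloneqq\{v\in V\colon I\subseteq s(v)\}$. We prove the following relative statement, in which only the values on $Y_I$ are unknown.

\emph{Claim.} Let $I,B\subseteq M$ be disjoint, with $|I|\le k+1$, and let $f_0\colon V_{I\cup B}\setminus Y_I\to V$ be any map. For $T\subseteq B$, a \emph{completion on $T$} is a solution on $I\cup T$ that agrees with $f_0$ on $V_{I\cup T}\setminus Y_I$. If every $T\subseteq B$ with $|T|\le4k+2-2|I|$ has a completion, then $B$ has a completion.

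We use downward induction on $|I|$. If $|I|=k+1$, then $Y_I=\emptyset$, and the hypothesis says that $f_0$ is a solution on $I\cup T$ whenever $|T|\le2k$. Any two points of $V_{I\cup B}$ lie in one such set $V_{I\cup T}$. Also, each point of $V_{\sigma(I\cup B)}$ lies in one such set $V_{\sigma(I\cup T)}$. Hence $f_0$ is a solution on $I\cup B$.

Now let $|I|\le k$, and put $N\coloneqq4k+2-2|I|$. It suffices to show that if $S\subseteq B$ has a completion $f$, where $|S|\ge N$, and $a\in B\setminus S$, then $S\cup\{a\}$ has a completion. Observe that
\[
  V_{I\cup S\cup\{a\}}\setminus Y_{I\cup\{a\}}
  =V_{I\cup S}\cup\bigl(V_{I\cup S\cup\{a\}}\setminus Y_I\bigr).
\]
The maps $f$ and $f_0$ therefore combine to a map $f_1$ on this set. We apply the induction hypothesis to $I\cup\{a\}$, $S$, and $f_1$. Its conclusion is the required completion on $S\cup\{a\}$.

To verify its hypothesis, take $T\subseteq S$ with $|T|\le N-2$. We need a solution on $I\cup T\cup\{a\}$ that agrees with $f$ on $V_{I\cup T}$ and with $f_0$ outside $Y_I$. Choose $a'\in S\setminus T$. Since $|T\cup\{a,a'\}|\le N$, there is a completion $h$ on $T\cup\{a,a'\}$ for the original data $I,B,f_0$. The map
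\[
  \alpha\coloneqq h^{-1}f
\]
is a permutation of $V_{I\cup T\cup\{a'\}}$ that preserves colours and supports. It fixes every point of its domain that lies in $\Omega$ or outside $Y_I$.

We have $|I\cup T|\le4k\le m-5$. Lemma~\ref{lem:lift} gives $u\in G$ that fixes $V_{I\cup T}$ pointwise, where $\varphi(u)$ fixes $I\cup T$ pointwise and maps $a'$ to $a$. Then $u\alpha u^{-1}$ is a permutation of $V_{I\cup T\cup\{a\}}$ that preserves colours and supports, and it agrees with $\alpha$ on $V_{I\cup T}$. Since $u$ preserves $\Omega$ and $Y_I$, this permutation also fixes the points in $\Omega$ and the points outside $Y_I$.

Consequently, $hu\alpha u^{-1}$ is a solution on $I\cup T\cup\{a\}$. It agrees with $f_0$ outside $Y_I$ and with $h\alpha=f$ on $V_{I\cup T}$. This proves the claim.

Apply the claim with $I=\emptyset$ and $B=M$, in which case $f_0$ is the empty map. We obtain a permutation $g$ of $V$ that preserves $c$ and agrees with $\psi$ on $\Omega$. Since $G$ is closed, $g\in G$.

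Finally, $\varphi(g)s(v)=\sigma s(v)$ for all $v$. By~(b), some support has size $j$ with $1\le j\le k$. Every $j$-subset of $M$ is then a support, so $\varphi(g)$ and $\sigma$ act in the same way on $j$-subsets. Hence $\varphi(g)=\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alternating}]
The group $G$ is closed. Let $\varphi$ map $G$ onto $\Alt(M)$, and suppose that $m\ge4k+9$. Take $\Omega=\emptyset$ and an odd permutation $\sigma$. On any set of at most $m-2$ points, $\sigma$ agrees with an even permutation, so \eqref{eq:local} holds. Theorem~\ref{thm:helly} then puts $\sigma$ in the image of $\varphi$, a contradiction. Hence $m\le4k+8\le4\log n+8$.
\end{proof}

\section{The upper bounds}\label{sec:upper}

\subsection{Separating orbits}

We need one more result, due to Liebeck~\cite{Liebeck84}. A \emph{base} of a permutation group is a set whose pointwise stabilizer is trivial. If $P$ is primitive of degree $d\ge2$, then one of the following holds.
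\begin{enumerate}[label=\textup{(L\arabic*)}]
\item The group $P$ has a base of size less than $9\log d$.
\item We have $A_m^e\le P\le S_m\wr S_e$, and $P$ acts in the natural way on the $e$-tuples of $j$-subsets of an $m$-set $M$. Here $1\le j\le m/2$ and $d=\binom mj^e\ge m^e$.
\end{enumerate}
In case (L2), $P$ embeds in $S_{me}$, where every chain of subgroups has length less than $2me$~\cite{BabaiChains}. An irredundant base gives such a chain, so $P$ has a base of size at most $2me$.

\begin{theorem}\label{thm:separate}
Let $G\le\Sym(V)$ be closed, where $n\coloneqq|V|\ge16$. Let $x,y\in\R^V$, and suppose that at most $r$ values are repeated in $x$. If $x\sim_{G,b}y$ for a constant budget $b\ge r+1+14\Lambda(n)$, then $y\in Gx$.
\end{theorem}

\begin{proof}
Put $k\coloneqq\lfloor\log n\rfloor$ and $\lambda\coloneqq\log n/\log\log n$. First pin the repeated values on $V$. This replaces $G$ by a closed subgroup and $y$ by a translate. Let $\Omega$ be the set of coordinates whose values are not repeated. The new group preserves $\Omega$ and fixes $x$ outside $\Omega$, and there $x$ and $y$ agree.

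It remains to rule out the following configuration. Call $(G,\Omega,\beta,y)$ \emph{bad} if
\begin{itemize}
\item $G\le\Sym(V)$ is closed, $\Omega\subseteq V$ is invariant, and $x$ is injective on $\Omega$;
\item $x|_\Omega\sim_{G,\beta}y|_\Omega$, and $\beta(\omega)\ge1+14\lambda\log|G\omega|$ for all $\omega\in\Omega$;
\item $x|_\Omega$ and $y|_\Omega$ lie in different $G$-orbits.
\end{itemize}
Suppose that a bad configuration exists, and choose one that minimizes $\sum_{\omega\in\Omega}|G\omega|$.

By Lemma~\ref{lem:pin}, there is a unique permutation $\psi$ of $\Omega$ with $y_{\psi\omega}=x_\omega$, and $\psi$ preserves every orbit. No element of $G$ agrees with $\psi$ on $\Omega$. In particular, some orbit $O\subseteq\Omega$ has more than one point.

Let $X\subseteq O$ satisfy $|X|\le14\lambda\log|O|$. By \emph{pinning $X$} we mean pinning the values $x_\omega$, $\omega\in X$, one after another on $O$. This gives $h\in G$ such that $h^{-1}=\psi$ on $X$ and
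\begin{equation}\label{eq:pinX}
  x|_\Omega\sim_{G',\,\beta-|X|\mathbf 1_O}(hy)|_\Omega,
\end{equation}
where $G'$ is the pointwise stabilizer of $X$. The group $G'$ is closed.

Choose an invariant partition of $O$ into $d\ge2$ blocks on which $G$ induces a primitive group $P$.

\emph{Case 1: either \textup{(L1)} holds, or \textup{(L2)} holds with $m<4k+9$.}
In the second situation $m\le7\log n$, so $m/\log m\le7\lambda$ and $2me\le14\lambda\log d$. In both situations, $P$ has a base of size at most $14\lambda\log d$. Let $X$ contain one point from each block of this base, and pin $X$.

The group $G'$ fixes every block, so its orbits in $O$ have size at most $|O|/d$. The budget inequality is therefore preserved. We obtain a bad configuration with a smaller sum, a contradiction.

\emph{Case 2: \textup{(L2)} holds with $m\ge4k+9$.}
For $v\in O$, let $J(v)\subseteq M$ be the first coordinate of the block containing $v$. Let $G_1\le G$ consist of the elements that map the first of the $e$ coordinates to itself. Equivalently, $G_1$ preserves the relation $J(v)=J(v')$ on $O$, so it is closed. Its action on the first coordinate is a giant homomorphism $\varphi\colon G_1\to\Sym(M)$. Supports will refer to this homomorphism.

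The group $\varphi((G_1)_v)$ preserves $J(v)$ and contains $\Alt(M\setminus s(v))$. Since $|J(v)|\le m/2<m-k$, it follows that
\begin{equation}\label{eq:J}
  J(v)\subseteq s(v)\qquad\text{for all }v\in O.
\end{equation}

Choose a pair $X_0\subseteq O$ whose two blocks differ in the first coordinate only. Every element of $G$ that fixes $X_0$ pointwise lies in $G_1$. For each $i\in M$, choose $X_i=\{v,v'\}\subseteq O$ with $J(v)\cap J(v')=\{i\}$. If two elements of $G_1$ agree on $X_i$, then their images under $\varphi$ agree at $i$. For $T\subseteq M$ with $|T|\le4k+2$, put
\[
  X_T\coloneqq X_0\cup\bigcup_{i\in T}X_i.
\]
Since $m\ge\log n$, we have
\begin{equation}\label{eq:cost}
  |X_T|\le8k+6\le14\lambda\log m\le14\lambda\log|O|.
\end{equation}
Thus each $X_T$ could be pinned, and in particular some $g_T\in G$ agrees with $\psi$ on $X_T$.

After replacing $y$ by a translate, we may assume that $\psi$ fixes $X_0$ pointwise. Then every $g_T$ lies in $G_1$. For $i\in T$, the point $\sigma(i)\coloneqq\varphi(g_T)(i)$ depends only on $i$. Taking $|T|=2$ shows that $\sigma$ is injective, so $\sigma\in\Sym(M)$.

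No element of $G_1$ agrees with $\psi$ on $\Omega$. By Theorem~\ref{thm:helly}, there is a set $T$ with $|T|\le4k+2$ for which no $g\in G_1$ satisfies \eqref{eq:local}. Pin $X_T$, obtaining $h$ and $G'$ as in \eqref{eq:pinX}. Then $h^{-1}\in G_1$ and $\varphi(h^{-1})=\sigma$ on $T$. Also, $G'\le G_1$ and $\varphi(G')$ fixes $T$ pointwise. Hence $\Omega'\coloneqq\Omega\cap V_T$ is $G'$-invariant.

If $g'x=hy$ on $\Omega'$ for some $g'\in G'$, then $h^{-1}g'$ satisfies \eqref{eq:local}. So $x$ and $hy$ lie in different $G'$-orbits on $\Omega'$.

For $v\in O\cap V_T$, inclusion \eqref{eq:J} shows that $G'$ preserves $J(v)$. Therefore
\[
  |G'v|\le|O|\Big/\binom mj\le|O|/m.
\]
By \eqref{eq:cost}, the budget inequality holds on $\Omega'$. We have again found a bad configuration with a smaller sum. This contradiction completes the proof.
\end{proof}

\subsection{Forcing step graphons}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(i)}]
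Let $U=(A,w)$, and put $b\coloneqq r+1+\lceil14\Lambda(q)\rceil$. Apply Proposition~\ref{prop:reduction}(ii) with $r+2$ in place of its parameter $b$, and with $D=bq$. This uses graphs of order $O(rq\log q+q\Lambda(q))$.

Any graphon with the same densities has the form $(A,w')$, and $w\sim_{\Aut(A),b}w'$. The group $\Aut(A)$ is closed. By Theorem~\ref{thm:separate}, an automorphism of $A$ maps $w$ to $w'$, so the two graphons are weakly isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $V$ be the disjoint union of $[q]$ and the set of unordered pairs $\{i,j\}$, where $i=j$ is allowed. The action of $S_q$ on $V$ is closed, since $S_q$ is the automorphism group of the incidence relation. The pair $(A,w)$ is a point of $\R^V$ with at most $r$ repeated values.

Put $b\coloneqq r+1+\lceil14\Lambda(|V|)\rceil=O(r+\Lambda(q))$. By Proposition~\ref{prop:reduction}(i), any graphon with the same densities up to order $4bq(\log q+4)$ is a $q$-step graphon $(A',w')$ with $(A,w)\sim_{S_q,b}(A',w')$. Theorem~\ref{thm:separate} shows that $(A',w')$ is a relabelling of $(A,w)$.
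\end{proof}

\noindent\emph{Remark.}
The restriction on repeated values is used to make the map $\psi$ unique. With many repeated values, an isomorphism is required only to respect a partition that need not be $G$-invariant, and Theorem~\ref{thm:helly} does not apply.

\section{The lower bound}\label{sec:lower}

The linear lower bound in~\cite{GKP} varies the part sizes while keeping their low-degree symmetric functions fixed. We do this at every node of a tree, and we arrange that the resulting Vandermonde degrees add up over the levels.

Fix integers $m,s\ge2$ and $L\ge1$. Consider the rooted tree in which every node of depth less than $L$ has $m$ children and every node of depth $L$ has $s$ children. We call the nodes of depth $L$ \emph{bottom nodes}. Their children are the $n\coloneqq sm^L$ leaves.

Let $\Gamma$ be the automorphism group of the tree, and fix a reference order on the children of each node. For $\gamma\in\Gamma$, let $\chi(\gamma)$ be the product, over the nodes $v$ of depth less than $L$, of the sign of the bijection that $\gamma$ induces from the children of $v$ to those of $\gamma v$. Then $\chi\colon\Gamma\to\{\pm1\}$ is a homomorphism.

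\subsection{A vanishing lemma}

Let $T_d$ be the Chebyshev polynomial of degree $d$. We assign a number $x_v^*\in(-1,1)$ to every node. The root receives $0$. If $v$ has $d$ children, then they receive the $d$ distinct solutions of $T_d(x)=x_v^*$. By induction, nodes of the same depth receive distinct numbers.

\begin{lemma}\label{lem:vanish}
Let $f$ be a polynomial in variables indexed by the leaves such that $f(\gamma x)=\chi(\gamma)f(x)$ for all $\gamma\in\Gamma$. If $\deg f<nL(m-1)/2$, then $f(x^*)=0$.
\end{lemma}

\begin{proof}
Suppose that a polynomial $h$, in variables indexed by one level, is symmetric in the $d$ children of each node $u$ on the preceding level. Express $h$ through the elementary symmetric functions of these groups of variables, and substitute the roots of $T_d(x)=y_u$ for the children of $u$. The first $d-1$ elementary symmetric functions become constants, and the last becomes affine in $y_u$. We obtain a polynomial in the $y_u$ of degree at most $(\deg h)/d$, with the same value at $x^*$. Call it the \emph{contraction} of $h$.

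For $0\le j\le L$, let $\Gamma_j$ be the automorphism group of the tree truncated at depth $j$. Define $\chi_j$ as above, using the nodes of depth less than $j$. We claim that if $g$ is a polynomial in the variables of depth $j$, if $g(\gamma x)=\chi_j(\gamma)g(x)$ for all $\gamma\in\Gamma_j$, and if
\[
  \deg g<jm^j(m-1)/2,
\]
then $g(x^*)=0$. For $j=0$, the degree bound forces $g=0$.

For $j\ge1$, the polynomial $g$ is alternating in the children of each node $u$ of depth $j-1$. Hence $g=h\prod_u\Delta_u$, where $\Delta_u$ is the Vandermonde polynomial of these children in the reference order and $h$ is symmetric in each group. The product has degree $m^j(m-1)/2$. The contraction of $h$ therefore has degree less than $(j-1)m^{j-1}(m-1)/2$.

Each $\gamma\in\Gamma_{j-1}$ lifts to an element of $\Gamma_j$ that respects the reference orders on the last level. This lift permutes the $\Delta_u$ and has sign $\chi_{j-1}(\gamma)$. Thus the contraction of $h$ transforms according to $\chi_{j-1}$. It vanishes at $x^*$ by induction, which proves the claim.

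Finally, $f$ is symmetric in the leaves below each bottom node. Its contraction satisfies the hypotheses of the claim with $j=L$.
\end{proof}

\subsection{Recording the sign in a matrix}

We next construct a small matrix whose symmetries record $\chi$. At a single node, the construction is in the spirit of the exponential-size graphs with alternating automorphism group studied in~\cite{Liebeck83}.

A \emph{sibling set} is a nonempty set $S$ of children of one node of depth less than $L$. An \emph{ordering} of $S$ consists of a linear order on $S$ and a linear order on the children of every node of depth less than $L$ that lies in or below $S$. Two orderings have a \emph{relative sign}, namely the product of the signs of the permutations by which they differ.

An \emph{orientation} of $S$ is a $\{\pm1\}$-valued function $o$ on its orderings such that $o(\xi)o(\xi')$ is the relative sign of $\xi$ and $\xi'$. Every sibling set has exactly two orientations, and $\Gamma$ acts on the set of all orientations. We use the following conventions.
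\begin{itemize}
\item If $v$ is a bottom node, then $\{v\}$ has a single ordering. We call its two orientations \emph{positive} and \emph{negative} according to their values.
\item If $v$ has depth strictly between $0$ and $L$, then $\{v\}$ and the set of children of $v$ have the same orderings. We identify their orientations.
\item We denote the two orientations of the set of children of the root by $o_+$ and $o_-$. An element $\gamma\in\Gamma$ exchanges them exactly when $\chi(\gamma)=-1$.
\end{itemize}

Let $|S|\ge2$ and $v\in S$. An orientation $o'$ of $S\setminus\{v\}$ and an orientation $o''$ of $\{v\}$ form a \emph{pair} $(o',o'')$, which determines $S$ and $v$. Its \emph{product} is the orientation of $S$ that takes the value $o'(\xi')o''(\xi'')$ on the ordering obtained by placing $\xi''$ after $\xi'$. Both orientations of $S$ occur as products.

Let $A$ be the symmetric matrix indexed by the leaves, the orientations, and the pairs, with the following nonzero entries.
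\begin{itemize}
\item For a bottom node $v$, the entry between an orientation of $\{v\}$ and a child of $v$ is $0.1$.
\item The entries between a pair $(o',o'')$ and $o'$, $o''$, and its product are $0.2$, $0.3$, and $0.4$, respectively.
\item The diagonal entry is $0.5$ at a leaf, $0.6$ at the positive orientation of a bottom node, $0.7$ at every other orientation, and $0.8$ at a pair.
\end{itemize}
The group $\Gamma$ acts by automorphisms of $A$. The rows of $A$ are distinct, because each diagonal entry exceeds all off-diagonal entries. There are at most $2m^{L-1}$ nodes of depth less than $L$, so the number of indices other than leaves is at most
\begin{equation}\label{eq:count}
  2m^{L-1}\cdot2^m(4m+2)\le10m^L2^m.
\end{equation}

\begin{lemma}\label{lem:rigid}
An automorphism of $A$ that fixes every leaf is the identity.
\end{lemma}

\begin{proof}
The orientations of a bottom node are determined by their entries with the leaves and by their diagonal entries, so they are fixed. If $o'$ and $o''$ are fixed, then so is the pair $(o',o'')$, and hence so is its product. The lemma follows by induction on the number of bottom nodes in or below a sibling set.
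\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(ii)}]
Put $m\coloneqq\lfloor\frac12\log q\rfloor$, let $L$ be the largest integer with $m^L\le\sqrt q/20$, and put $s\coloneqq\lfloor q/(2m^L)\rfloor$. Then $n\le q/2$, and the quantity in \eqref{eq:count} is at most $q/2$. Enlarge $A$ to exactly $q$ indices by adding indices with diagonal entry $0.9$ and no other nonzero entries. The rows remain distinct, and the entries take at most ten values. Moreover,
\[
  \frac{nL(m-1)}2=\Bigl(\frac1{16}-o(1)\Bigr)q\Lambda(q).
\]

For a vector $x$ indexed by the leaves, define weights $w_\pm(x)$ as follows. A leaf $\ell$ has weight $(4+x_\ell)/Z$, the index $o_\pm$ has weight $2/Z$, and every other index has weight $1/Z$. The constant $Z$ is chosen so that the weights sum to one at $x=x^*$. The graphons $U_\pm\coloneqq(A,w_\pm(x^*))$ have $q$ steps, and $1/Z$ is their only repeated part size.

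For a graph $F$, the difference
\[
  f(x)\coloneqq\sum_{\eta\colon V(F)\to[q]}
  \Biggl(\prod_{v\in V(F)}w_+(x)_{\eta(v)}-\prod_{v\in V(F)}w_-(x)_{\eta(v)}\Biggr)
  \prod_{uv\in E(F)}A_{\eta(u)\eta(v)}
\]
is a polynomial of degree at most $|V(F)|$. Each $\gamma\in\Gamma$ preserves $A$, and it exchanges $o_+$ and $o_-$ exactly when $\chi(\gamma)=-1$. Hence $f(\gamma x)=\chi(\gamma)f(x)$. Lemma~\ref{lem:vanish} gives
\[
  t(F,U_+)=t(F,U_-)\qquad\text{whenever }|V(F)|<nL(m-1)/2.
\]

Suppose that $U_+$ and $U_-$ were weakly isomorphic. Then Proposition~\ref{prop:reduction}(i) would hold for every $b$. Since polynomials separate disjoint finite sets, some automorphism of $A$ would carry $w_+(x^*)$ to $w_-(x^*)$. The leaves have distinct weights, so it would fix every leaf. It also preserves the set of added indices, and by Lemma~\ref{lem:rigid} it would therefore fix $o_+$. This is impossible, because $o_+$ has different weights in the two graphons.
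\end{proof}

\section*{Declaration on the use of AI}

This paper, including its proofs, was produced by an AI system.

\end{document}
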